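\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage{hyperref}

\newcommand\CC{{\mathbb C}}
\newcommand\KK{{\mathbb K}}
\newcommand\NN{{\mathbb N}}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cS{{\mathcal S}}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\val{val}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Degree and unsolvability of the Cauchy and Tyler estimators}
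\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tyler's estimator for $n$ points in dimension $d$ is equivalent both to the maximum likelihood estimator of the multivariate Cauchy distribution and to the Forster transform.
We determine its algebraic degree for all $n$ and $d$.
For $n>d\geq2$ we show that it can be expressed in radicals if and only if $n=d+1$ or $(n,d)=(4,2)$.
The case $d=2$ proves a conjecture of Okamura and Otobe.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Take $n>d$ vectors $x_1,\dots,x_n\in\RR^d$, any $d$ of which are linearly independent.
Then there is a positive definite matrix $S$, unique up to scaling, with
\begin{equation}\label{eq:tyler}
  S \ = \ \frac dn\sum_{i=1}^n\frac{x_ix_i^\top}{x_i^\top S^{-1}x_i} \enspace ;
\end{equation}
see \cite{Tyler,KT88}.
This is \emph{Tyler's estimator}, a standard robust substitute for the sample covariance matrix.
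It occurs in two other forms.
For $x_i=(y_i,1)$ it encodes the maximum likelihood estimate of location and scatter for the Cauchy distribution on $\RR^{d-1}$ \cite{KT91}.
Further, a matrix $A$ with $A^\top A=S^{-1}$ is a \emph{Forster transform} of the data, which is a basic tool in communication complexity and learning theory \cite{Forster,DTK}.

In practice $S$ is approximated by iteration, and one may ask whether there is a formula.
This has been studied for the Cauchy distribution on the line, that is, for $d=2$.
Ferguson \cite{Ferguson} gave closed forms for $n=3$ and $n=4$ in 1978.
Okamura and Otobe \cite{OO} showed by computer algebra that there is no formula in radicals for $n=5,6,7$, and they conjectured that there is none for any $n\geq5$.

We prove this conjecture and answer the question in every dimension.
For $d\geq2$, Tyler's estimator can be expressed in radicals if and only if $n=d+1$ or $(n,d)=(4,2)$.
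In all other cases this fails even for individual samples with rational coordinates (Theorem~\ref{thm:main}).
We also find the number $\tau(n,d)$ of complex solutions of \eqref{eq:tyler} for generic data, which is the \emph{maximum likelihood degree} in the sense of \cite{CHKS}.
It is an explicit linear combination of Schubert's characteristic numbers for quadrics (Theorem~\ref{thm:degree}).
For instance, $\tau(n,2)=\binom{n-1}2$ and $\tau(n,3)=\binom{n+1}5$.
Unless $(n,d)=(4,2)$, all the solutions are conjugate, so $\tau(n,d)$ is the exact algebraic degree of the estimator.

The proofs require unequal, and even negative, weights in place of $d/n$.
Section~\ref{sec:equations} introduces these and turns \eqref{eq:tyler} into the search for a projection matrix with a given diagonal.
In Section~\ref{sec:irreducible} we show that such matrices form an irreducible variety.
Section~\ref{sec:degree} counts the solutions by a tropical degeneration, which cuts a dilated simplex into hypersimplices.
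In Section~\ref{sec:radicals} we reduce the question about radicals to three small cases, which we decide with the symmetries of the pentagon, the triangle and the icosahedron.
No step relies on a computer.

\smallskip
\noindent\textbf{Related work.}
A model for results of this kind is Bajaj's theorem that the Euclidean geometric median cannot be expressed in radicals \cite{Bajaj}.
For $d=2$, Okamura and Otobe \cite{OO} describe the estimator as a periodic point of a rational map, which amounts to the bound $\tau(n,2)\leq\binom{n-1}2$; we use a weighted version of their map.
We know of no earlier formula for $d\geq3$.
The dual variables in Section~\ref{sec:equations} come from Barthe's work on Brascamp--Lieb inequalities \cite{Barthe}, and Chindris and Derksen \cite{CD} prove that Brascamp--Lieb constants are algebraic functions of the data.
Cahill, Mixon and Strawn \cite{CMS} established the irreducibility of real varieties of unit norm tight frames.
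We need a complex version with arbitrary norms, and we prove it differently.
Our degeneration follows the pattern of polyhedral homotopies \cite{HS} and of tropical likelihood equations \cite{ABFKST}.

\section{Weights and projections}\label{sec:equations}
\noindent
We begin by rewriting the equations, and we look at the cases which can be handled directly.
Throughout, $n\geq2$ and $d\geq1$, and $\Sym_d$ is the space of complex symmetric $d{\times}d$-matrices.
A \emph{sample} is a matrix $X\in\CC^{n\times d}$ with rows $x_1^\top,\dots,x_n^\top$.
A \emph{weight vector of rank $d$} is a vector $c\in(\CC\setminus\ZZ)^n$ with $c_1+\dots+c_n=d$.
We look for invertible matrices $S\in\Sym_d$, up to scaling, with
\begin{equation}\label{eq:weighted}
  S \ = \ \sum_{i=1}^n c_i\,\frac{x_ix_i^\top}{x_i^\top S^{-1}x_i} \enspace .
\end{equation}
Equivalently, $K=S^{-1}$ is a critical point of $\log\det K-\sum_i c_i\log(x_i^\top Kx_i)$.
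For $w\in(\CC^*)^n$ let $S(w)=\sum_i w_ix_ix_i^\top$.
The substitutions $w_i=c_i/(x_i^\top S^{-1}x_i)$ and $S=S(w)$ identify \eqref{eq:weighted} with the system
\begin{equation}\label{eq:dual}
  \det S(w)\neq0\,, \qquad w_i\,x_i^\top S(w)^{-1}x_i \ = \ c_i \quad\text{for } i\in[n] \enspace .
\end{equation}
The left hand sides always sum to $d$.
So these are $n-1$ equations on the torus $(\CC^*)^n/\CC^*$, and they describe the critical points of
\[
  \ell(w) \ = \ \log\det S(w)-\sum_{i=1}^n c_i\log w_i \enspace .
\]

\begin{definition}
  A \emph{solution} for $(X,c)$ is a point $w\in(\CC^*)^n/\CC^*$ which satisfies \eqref{eq:dual}, or the corresponding matrix $S$.
  It is \emph{simple} if it is a nondegenerate critical point of $\ell$ on that torus.
\end{definition}

Choose square roots $s_i$ of the $w_i$, and let
\begin{equation}\label{eq:projection}
  U \ = \ \diag(s)X \qquad\text{and}\qquad P \ = \ U(U^\top U)^{-1}U^\top \enspace .
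\end{equation}
Then $P$ is the symmetric projection onto the column space of $U$, and \eqref{eq:dual} says that its diagonal is $c$.
In particular, there are no solutions if $d\geq n$.
In the coordinates $\log w_i$ the Hessian of $\ell$ has the entries $\delta_{ij}P_{ii}-P_{ij}^2$.

\begin{lemma}\label{lem:gale}
  Let $X\in\CC^{n\times d}$ and $X'\in\CC^{n\times(n-d)}$ have full rank, with $X^\top X'=0$.
  Then $w$ is a solution for $(X,c)$ if and only if $(1/w_i)_i$ is a solution for $X'$ with the weights $1-c_i$.
\end{lemma}

\begin{proof}
  The column spaces of $\diag(s)X$ and $\diag(s)^{-1}X'$ are orthogonal complements.
  The standard bilinear form is nondegenerate on both or on neither, and in the former case the two projections add up to the identity.
\end{proof}

\begin{example}\label{exmp:circuit}
  For $d=1$ and nonzero $x_i$ the only solution is $w_i=c_i/x_i^2$.
  Now let $n=d+1$, and let $\sum_ia_ix_i=0$ be the linear relation among vectors in general position.
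  By Lemma~\ref{lem:gale} the only solution is $w_i=a_i^2/(1-c_i)$.
  Thus Tyler's estimator is $\sum_ia_i^2x_ix_i^\top$.
\end{example}

For $d=2$ we view the nonzero vector $x_i$ as a point $\xi_i\in\PP^1$.
We encode a solution by the two zeros $z,z'\in\PP^1$ of the binary form $K$.
These differ from each other and from all the $\xi_i$.

\begin{lemma}\label{lem:line}
  Let $d=2$ and $n\geq3$, and let $\xi_1,\dots,\xi_n$ be distinct.
  In a coordinate where all $\xi_i$ are finite, the solutions are the cycles $\{z,z'\}$ of length two of the rational map
  \[
    \rho(z) \ = \ z-2\Bigl(\sum_{i=1}^n\frac{c_i}{z-\xi_i}\Bigr)^{-1} \enspace .
  \]
  There are finitely many of them, and there is at least one.
\end{lemma}

\begin{proof}
  The solutions are the critical points of $2\log(z-z')-\sum_ic_i\log\bigl((z-\xi_i)(z'-\xi_i)\bigr)$, and the two critical equations read $z'=\rho(z)$ and $z=\rho(z')$.
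  The first one says that the $1$-form with simple poles of residue $c_i$ at $\xi_i$ and $-2$ at $z'$ vanishes at $z$.
  That condition is independent of the coordinate, so the description also holds if $z$ or $z'$ is $\infty$.

  Write the sum as $A/D$ with $D=\prod_i(z-\xi_i)$.
  The polynomial $A$ is coprime to $D$ and has leading term $2z^{n-1}$.
  Hence $\rho=(zA-2D)/A$ has degree $n-1$.
  Its $n$ fixed points are the $\xi_i$, with $\rho'(\xi_i)=1-2/c_i\neq\pm1$.
  So they are fixed points of $\rho\circ\rho$ of multiplicity one.
  The claim follows since $\rho\circ\rho$ has $(n-1)^2+1>n$ fixed points, counted with multiplicity.
\end{proof}

\begin{example}\label{exmp:pentagon}
  Let the $\xi_i$ be the fifth roots of unity, with $c_i=2/5$.
  The sum in Lemma~\ref{lem:line} equals $2z^4/(z^5-1)$, whence $\rho(z)=z^{-4}$.
  There are six solutions: the pair $\{0,\infty\}$, and the five rotated copies of $\{\omega,\omega^2\}$.
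  Here and below $\omega$ is a primitive third root of unity.
\end{example}

\begin{remark}\label{rem:cauchy}
  The Cauchy distribution on $\RR^{d-1}$ with location $\mu$ and scatter $\Psi$ has a density proportional to $(\det\Psi)^{-1/2}\bigl(1+(y-\mu)^\top\Psi^{-1}(y-\mu)\bigr)^{-d/2}$.
  This equals $(\det S)^{-1/2}(x^\top S^{-1}x)^{-d/2}$ for
  \[
    x \ = \ \begin{pmatrix}y\\1\end{pmatrix} \qquad\text{and}\qquad S \ = \ \begin{pmatrix}\Psi+\mu\mu^\top&\mu\\ \mu^\top&1\end{pmatrix} \enspace .
  \]
  So the complex critical points of the Cauchy likelihood are the solutions of \eqref{eq:tyler} with $S_{dd}\neq0$, scaled to $S_{dd}=1$.
  Equation \eqref{eq:tyler} is equivariant under $\GL_d$, and rescaling the $x_i$ does not change it.
  Therefore neither the form of the $x_i$ nor the condition $S_{dd}\neq0$ is a restriction for generic data.
\end{remark}

\section{Irreducibility}\label{sec:irreducible}
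\noindent
Now we study the symmetric projections with a given diagonal.
To control their limits at infinity we homogenize.
For $1\leq r<m$ let
\[
  V_{m,r} \ = \ \bigl\{(P,t)\in\Sym_m\times\CC \bigm| \rank P=r,\ P^2=tP\bigr\} \enspace .
\]
The map $U\mapsto UU^\top$ makes the $m{\times}r$-matrices of rank $r$ a principal $\mathrm O_r(\CC)$-bundle over the symmetric matrices of rank $r$.
The equation $P^2=tP$ turns into $U^\top U=tI$, and $U\mapsto U^\top U$ is a submersion at matrices of rank $r$.
Consequently, $V_{m,r}$ is smooth of pure dimension $r(m-r)+1$, the function $t$ is a submersion on it, and $\tr P=rt$.
The open subset $t\neq0$ is thus dense.
It is the product of $\CC^*$ with an open subset of a Grassmannian, so $V_{m,r}$ is irreducible.

We call $P$ \emph{decomposable} if a simultaneous permutation of the rows and columns makes it block diagonal with at least two blocks.

\begin{lemma}\label{lem:submersion}
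  The map $V_{m,r}\to\CC^m$ which sends $(P,t)$ to $(P_{11},\dots,P_{m-1,m-1},t)$ is a submersion wherever $P$ is indecomposable.
  There its fibers have dimension $(r-1)(m-r-1)$.
\end{lemma}

\begin{proof}
  It suffices to consider a level set of $t$.
  Its tangent space at $P$ contains $AP-PA$ for every skew-symmetric $A$.
  Let $D$ be a diagonal matrix with $D_{mm}=0$ and $\tr(D(AP-PA))=0$ for all these $A$.
  Then the skew-symmetric matrix $PD-DP$ is orthogonal to all skew-symmetric matrices, so it vanishes.
  Hence $D_{ii}=D_{jj}$ whenever $P_{ij}\neq0$.
  As $P$ is indecomposable, we get $D=0$.
\end{proof}

We will use the following connectedness theorem \cite[Theorem~3.3.3]{Lazarsfeld}: the intersection of an irreducible projective variety $V$ with an arbitrary linear subspace of codimension less than $\dim V$ is connected.

\begin{proposition}\label{prop:irreducible}
  Let $2\leq d\leq n-2$ and $n\geq5$, and let $c$ be a weight vector of rank $d$.
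  Then the variety $Y_c=\{P\in\Sym_n\mid P^2=P,\ P_{ii}=c_i\text{ for all }i\}$ is irreducible.
\end{proposition}

\begin{proof}
  Passing from $P$ to $I-P$, we may assume $d\leq n/2$.
  We abbreviate $\delta=(d-1)(n-d-1)$.
  Let $V\subset\PP(\Sym_n\oplus\CC)$ be the closure of the image of $V_{n,d}$.
  It is irreducible of dimension $d(n-d)=\delta+n-1$, and its points satisfy $P^2=tP$, $\rank P\leq d$ and $\tr P=dt$.
  Let $Z\subset V$ be cut out by the $n-1$ linear equations $P_{ii}=c_it$ for $i<n$.
  Then $Y_c$ is the open subset $t\neq0$ of $Z$, and each component of $Z$ has dimension at least $\delta$.
  Let $Z^\circ\subset Z$ be the open subset where $P$ is indecomposable of rank $d$.
  By Lemma~\ref{lem:submersion} it is smooth of dimension $\delta$, and $t$ vanishes identically on none of its components.

  We claim that $\dim(Z\setminus Z^\circ)\leq\delta-2$.
  Split $P$ into indecomposable blocks.
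  Suppose that there are $b$ nonzero blocks, with sizes $m_j$ and ranks $r_j$, and let $m=\sum_jm_j$ and $r=\sum_jr_j$.
  We have $r_j<m_j$, since for $t=0$ the blocks are nilpotent, while for $t=1$ no diagonal entry equals $1$.
  For fixed $t\in\{0,1\}$, Lemma~\ref{lem:submersion} shows that the matrices with this block structure and diagonal $tc$ form a set of dimension at most
  \[
    \sum_{j=1}^b(r_j-1)(m_j-r_j-1) \ \leq \ (r-b)(m-r-b) \enspace .
  \]
  If $t=1$, then $r=d$ and $m=n$, as no diagonal entry vanishes.
  Outside $Z^\circ$ we have $b\geq2$, and so the dimension is at most $(d-2)(n-d-2)=\delta-(n-3)\leq\delta-2$.
  If $t=0$, we use
  \[
    (r-b)(m-r-b) \ \leq \ (r-1)(n-r-1) \ \leq \ \delta \enspace .
  \]
  For $r<d$ the second inequality is strict, because $d\leq n/2$.
  For $r=d$ the first one is strict unless $b=1$ and $m=n$, in which case the point lies in $Z^\circ$.
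  So we obtain cones of dimension at most $\delta-1$, and their projectivizations have dimension at most $\delta-2$.
  This proves the claim.

  It follows that $Z$ has pure dimension $\delta$, and that two components can only meet in $Z\setminus Z^\circ$.
  The intersection of $Z$ with $\delta-1$ general hyperplanes meets every component, and it avoids $Z\setminus Z^\circ$.
  This intersection is a section of $V$ by a linear subspace of codimension at most $\dim V-1$, so it is connected.
  Therefore $Z$ has only one component, and $Y_c$ is dense in it.
\end{proof}

Let $\cS\subset\CC^{n\times d}\times(\CC^*)^n/\CC^*$ be the variety of pairs $(X,w)$ defined by \eqref{eq:dual}.

\begin{theorem}\label{thm:transitive}
  Let $1\leq d<n$, and let $c$ be a weight vector of rank $d$.
  A generic sample has finitely many solutions, and they are all simple.
  If $2\leq d\leq n-2$ and $n\geq5$, then $\cS$ is irreducible.
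\end{theorem}

\begin{proof}
  The map $U\mapsto P$ in \eqref{eq:projection} is a principal $\GL_d$-bundle.
  If $P$ is block diagonal with respect to a proper nonempty subset $J\subset[n]$, then all nonzero maximal minors of $X$ use the same number of rows from $J$.
  Hence $P$ is indecomposable if no maximal minor of $X$ vanishes.
  Over these samples Lemma~\ref{lem:submersion} shows that the first $n-1$ equations in \eqref{eq:dual} have independent differentials.
  So $\cS$ is smooth of dimension $nd$ there, and the first claim follows from generic smoothness of the projection to $\CC^{n\times d}$.

  For the second claim consider the pairs $(U,s)$, where $s\in(\CC^*)^n$ and $U$ lies over $Y_c$.
  They form an irreducible variety by Proposition~\ref{prop:irreducible}.
  Setting $X=\diag(s)^{-1}U$ and $w_i=s_i^2$ maps it onto $\cS$.
\end{proof}

\begin{remark}
  The hypothesis $n\geq5$ is needed.
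  For $(n,d)=(4,2)$ and equal weights there are three solutions, and each is a rational function of the sample; see the factorization in \cite[\S4.2]{OO}.
\end{remark}

\section{The degree}\label{sec:degree}
\noindent
Let $\tau(n,d;c)$ be the number of solutions for a generic sample.
To compute it we replace the matrices $x_ix_i^\top$ by generic symmetric matrices, which makes the count easy, and then we degenerate.

For $Q_1,\dots,Q_k\in\Sym_d$ we write $Q(w)=\sum_iw_iQ_i$.
Let $\phi(d,k)$ be the number of points $w\in\CC^k$ with $\det Q(w)\neq0$ and $\tr(Q(w)^{-1}Q_i)=s_i$ for $i\in[k]$, where the $Q_i$ and $s\in\CC^k$ are generic.
This is the maximum likelihood degree of a generic linear concentration model \cite{SU}.
It vanishes for $k>\binom{d+1}2$.
Otherwise it counts the smooth quadrics in $\PP^{d-1}$ which pass through $\binom{d+1}2-k$ general points and touch $k-1$ general hyperplanes.
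A closed formula in terms of Pfaffians is given in \cite[\S3.2]{MMMSV}.
For $d=1,2,3,4$ the nonzero values are
\[
  (1)\,,\qquad(1,1,1)\,,\qquad(1,2,4,4,2,1)\,,\qquad(1,3,9,17,21,21,17,9,3,1) \enspace .
\]
We set
\[
  N(n,d) \ = \ \sum_{k=1}^n\binom{n-1}{k-1}\phi(d,k) \enspace .
\]

\begin{lemma}\label{lem:generic}
  Let $c$ be a weight vector of rank $d$.
  For generic $Q_1,\dots,Q_n\in\Sym_d$ the system
  \begin{equation}\label{eq:generic}
    \det Q(w)\neq0\,, \qquad w_i\tr\bigl(Q(w)^{-1}Q_i\bigr) \ = \ c_i \quad\text{for } i\in[n]
  \end{equation}
  has exactly $N(n,d)$ solutions in $(\CC^*)^n/\CC^*$.
\end{lemma}

\begin{proof}
  The group $\GL_n$ acts on $\PP^{n-1}\times\PP^{n-1}$ by $(w,y)\mapsto(gw,g^{-\top}y)$.
  It has two orbits, the divisor $w^\top y=0$ and its complement $\Omega$.
  Let $A,B\subset\Omega$ be irreducible locally closed subvarieties of dimension $n-1$.
  We apply Kleiman's transversality theorem \cite{Kleiman} to both orbits.
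  For generic $g$ the closures of $gA$ and $B$ do not meet on the divisor, since $2(n-2)<2n-3$.
  In $\Omega$ they meet transversally, and only in points of $gA\cap B$.
  Hence $|gA\cap B|=[\overline A]\cdot[\overline B]$.

  Let $f(w)=\det Q(w)$, and take $A=\{(w,\nabla f(w))\mid f(w)\neq0\}$, which lies in $\Omega$ by Euler's identity.
  Replacing $A$ by $gA$ amounts to replacing the $Q_i$ by generic linear combinations, and these form a generic tuple again.
  We make two choices for $B$.
  First, let $B_k\subset\Omega$ consist of the pairs with $w_{k+1}=\dots=w_n=0$ and $(y_1,\dots,y_k)$ proportional to a generic $s\in\CC^k$.
  Its closure is a product of linear spaces $\PP^{k-1}\times\PP^{n-k}$.
  As $\partial_if/f=\tr(Q(w)^{-1}Q_i)$, we get $[\overline A]\cdot[\overline{B_k}]=\phi(d,k)$.
  Second, let $C\subset\Omega$ be the graph of $w\mapsto(c_i/w_i)_i$ on the torus.
  By Euler's identity, $A\cap C$ is the set of solutions of \eqref{eq:generic}.
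  The graph of this Cremona transformation has the class $[\overline C]=\sum_k\binom{n-1}{k-1}[\overline{B_k}]$, and the claim follows.
\end{proof}

The next lemma will keep the solutions away from the singular matrices during the degeneration.

\begin{lemma}\label{lem:conormal}
  Let $m\geq e\geq1$, and let $y_1,\dots,y_m\in\CC^e$ be generic.
  Suppose that $u\in(\CC^*)^m$ and $K\in\Sym_e$ satisfy $\bigl(\sum_iu_iy_iy_i^\top\bigr)K=0$ and $y_i^\top Ky_i=0$ for all $i$.
  Then $K=0$.
\end{lemma}

\begin{proof}
  The map $(y,u)\mapsto R=\sum_iu_iy_iy_i^\top\in\Sym_e$ is a submersion wherever the $y_i$ span $\CC^e$.
  By generic smoothness, for generic $y$ the map $u\mapsto R$ on $(\CC^*)^m$ is transversal to each manifold of symmetric matrices of fixed rank.
  That is, $\Sym_e$ is spanned by the $y_iy_i^\top$ together with the matrices $AR+RA^\top$ for $A\in\CC^{e\times e}$.
  The matrix $K$ is orthogonal to all of these under the trace form.
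\end{proof}

\begin{theorem}\label{thm:degree}
  The number $\tau(n,d):=\tau(n,d;c)$ does not depend on the weight vector $c$, and
  \[
    \tau(n,d) \ = \ \sum_{j=0}^{d-1}(-1)^j\binom nj\sum_{k=1}^n\binom{n-1}{k-1}\phi(d-j,k) \enspace .
  \]
  In particular, for $n>d\geq2$ this is the maximum likelihood degree of the Cauchy distribution on $\RR^{d-1}$ with $n$ observations.
\end{theorem}

\begin{proof}
  For $k\in\NN^n$ we write $|k|=k_1+\dots+k_n$.
  We will show that
  \begin{equation}\label{eq:cells}
    N(n,d) \ = \ \sum_{k\in\NN^n,\ |k|<d}\tau(n,d-|k|;c-k) \enspace .
  \end{equation}
  By induction on $d$ the terms with $k\neq0$ do not depend on $c$, so neither does the term with $k=0$.
  Then \eqref{eq:cells} says that
  \begin{equation}\label{eq:series}
    \sum_{d\geq1}N(n,d)\,z^d \ = \ \frac1{(1-z)^n}\sum_{d=1}^{n-1}\tau(n,d)\,z^d \enspace ,
  \end{equation}
  and multiplying by $(1-z)^n$ yields the formula.
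  The last assertion follows from Remark~\ref{rem:cauchy}.

  \emph{The degeneration.}
  Let $\KK$ be the field of complex Puiseux series in $\varepsilon$, with valuation $\val$.
  Pick generic vectors $x_{ia}\in\CC^d$ for $i\in[n]$ and $0\leq a<d$, and let
  \[
    Q_i \ = \ \sum_{a=0}^{d-1}\varepsilon^a\,x_{ia}x_{ia}^\top \enspace .
  \]
  The count in Lemma~\ref{lem:generic} holds outside a hypersurface defined over $\CC$, and it remains valid over the algebraically closed field $\KK$.
  Our tuple avoids that hypersurface, since it does so for $\varepsilon=1$.
  Thus \eqref{eq:generic} has $N(n,d)$ solutions over $\KK$.

  For $|k|<d$ the vectors $x_{ia}$ with $a<k_i$ are linearly independent.
  Let $y^k_i\in\CC^{d-|k|}$ be the image of $x_{ik_i}$ modulo their span.
  There are only finitely many $k$.
  So we may assume that each sample $y^k$ is generic for the weights $c-k$, and that Lemma~\ref{lem:conormal} applies to each of its subfamilies with at least $d-|k|$ members.

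  \emph{Reducing a solution.}
  Let $w\in(\KK^*)^n$, and let $\bar w_i\in\CC^*$ be the leading coefficient of $w_i$.
  Scale $w$ by a power of $\varepsilon$ such that the $d$th smallest of the $nd$ numbers $\val(w_i)+a$ is zero.
  Let $k_i$ be the number of indices $a$ with $\val(w_i)+a<0$, and let $J=\{i\mid\val(w_i)=-k_i\}$.
  Then $|k|<d$ and $|J|\geq d-|k|$.
  We abbreviate $y_i=y_i^k$.

  The system \eqref{eq:generic} is invariant under simultaneous congruence of the $Q_i$.
  Hence we may assume that the $x_{ia}$ with $a<k_i$ are the first $|k|$ unit vectors.
  Let $g$ be the diagonal matrix which multiplies each such $x_{ia}$ by $\varepsilon^{-(\val(w_i)+a)/2}$, a positive power of $\varepsilon$, and which fixes the other unit vectors.
  The entries of $R_i=w_i\,gQ_ig$ have nonnegative valuation, and the reduction of $R_i$ at $\varepsilon=0$ is
  \[
    \bar w_i\,(D_i\oplus y_iy_i^\top) \quad\text{for } i\in J\,, \qquad\qquad \bar w_i\,(D_i\oplus0) \quad\text{for } i\notin J \enspace .
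  \]
  Here $D_i$ is a diagonal $0/1$-matrix of trace $k_i$, and $\sum_iD_i$ is the identity matrix of size $|k|$.
  So $R=\sum_iR_i$ reduces to $D\oplus\bar S$, where $D=\sum_i\bar w_iD_i$ is invertible and $\bar S=\sum_{i\in J}\bar w_iy_iy_i^\top$.

  Now suppose that $w$ is a solution, i.e., $\tr(R^{-1}R_i)=c_i$ for all $i$.
  Assume that the least valuation of an entry of $R^{-1}$ is $-\nu<0$.
  Then $\varepsilon^\nu R^{-1}$ reduces to a nonzero symmetric matrix which is annihilated by $D\oplus\bar S$.
  This matrix has the form $0\oplus K$ with $\bar SK=0$.
  Reducing the equations $\tr(\varepsilon^\nu R^{-1}R_i)=\varepsilon^\nu c_i$ gives $y_i^\top Ky_i=0$ for $i\in J$, which contradicts Lemma~\ref{lem:conormal}.
  Therefore $R^{-1}$ has a reduction, $\bar S$ is invertible, and the equations reduce to
  \begin{equation}\label{eq:reduced}
    k_i+\bar w_i\,y_i^\top\bar S^{-1}y_i \ = \ c_i \quad\text{for } i\in J\,, \qquad\qquad k_i \ = \ c_i \quad\text{for } i\notin J \enspace .
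  \end{equation}
  No $c_i$ is an integer, so $J=[n]$.
  We conclude that $\val(w)=-k$ and that $\bar w$ is a solution for $(y^k,c-k)$.

  \emph{Lifting a solution.}
  Conversely, let $|k|<d$, and let $\bar w$ be a solution for $(y^k,c-k)$; in particular, $d-|k|<n$.
  The points which give rise to $k$ and $\bar w$ are those with $w_i=\varepsilon^{-k_i}u_i$, where $u_i$ reduces to $\bar w_i$.
  We remove the scaling by fixing $u_n=\bar w_n$.
  With $g$ as above, the left hand sides of \eqref{eq:generic} are rational functions of $u$ and $\varepsilon^{1/2}$.
  They are regular at $(\bar w,0)$, and for $\varepsilon=0$ they become the left hand sides of \eqref{eq:reduced}.
  The solution $\bar w$ is simple by Theorem~\ref{thm:transitive}.
  So Hensel's lemma provides exactly one lift, which proves \eqref{eq:cells}.
\end{proof}

Lemma~\ref{lem:gale} now gives $\tau(n,d)=\tau(n,n-d)$.
Moreover, $\tau(n,d)>0$ for $1\leq d<n$, since Tyler's estimator exists for generic real samples.

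\begin{example}
  Inserting the values of $\phi$ we find $\tau(n,2)=\binom{n-1}2$ and $\tau(n,3)=\binom{n+1}5$, as well as
  \[
    \tau(n,4) \ = \ \binom n5+4\binom n6+7\binom n7+2\binom n8+\binom n9 \enspace ;
  \]
  see Table~\ref{tab:degrees}.
  The pentagon from Example~\ref{exmp:pentagon} attains $\tau(5,2)=6$.
\end{example}

\begin{table}[ht]
  \caption{The degrees $\tau(n,d)$}\label{tab:degrees}
  \centering
  \begin{tabular}{crrrrrrrr}
    \toprule
    $d\backslash n$ & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10\\
    \midrule
    2 & 1 & 3 & 6 & 10 & 15 & 21 & 28 & 36\\
    3 &   & 1 & 6 & 21 & 56 & 126 & 252 & 462\\
    4 &   &   & 1 & 10 & 56 & 226 & 733 & 2032\\
    \bottomrule
  \end{tabular}
\end{table}

\begin{remark}
  The hyperplanes where a coordinate is an integer cut the dilated simplex $d\cdot\Delta_{n-1}$ into translated hypersimplices.
  These cells index the nonzero terms in \eqref{eq:cells}.
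  Adding up their volumes instead gives Worpitzky's identity for the Eulerian numbers.
  An alternating sum of the same shape as in Theorem~\ref{thm:degree} appears in Klyachko's formula for the class of a generic torus orbit closure in a Grassmannian \cite{Klyachko}.
\end{remark}

Read backwards, \eqref{eq:series} gives information about the numbers $\phi(d,k)$.
The first claim below was conjectured by Sturmfels and Uhler \cite{SU} and proved by Manivel et al.\ \cite{MMMSV}; our argument does not use their result.
For the initial values of these polynomials see also Ga{\l}\k{a}zka \cite{Galazka}.

\begin{corollary}
  For fixed $k$ the function $\phi(d,k)$ is a polynomial in $d$.
  These polynomials satisfy
  \[
    \phi(-d,k) \ = \ (-1)^{k-1}\sum_{j=1}^k2^{k-j}\binom{k-1}{j-1}\phi(d,j) \enspace .
  \]
\end{corollary}

\begin{proof}
  For $n\geq2$ we get $N(n,d)=\sum_{e=1}^{n-1}\tau(n,e)\binom{n-1+d-e}{n-1}$ from \eqref{eq:series}, and this is a polynomial in $d$.
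  The symmetry $\tau(n,e)=\tau(n,n-e)$ implies $N(n,-d)=(-1)^{n-1}N(n,d)$.
  Both statements also hold for $N(1,d)=1$.
  Now use the binomial inversion $\phi(d,k)=\sum_n(-1)^{k-n}\binom{k-1}{n-1}N(n,d)$ and the definition of $N(n,d)$.
\end{proof}

\section{Radicals}\label{sec:radicals}
\noindent
Let $1\leq d<n$.
Over a dense Zariski open set of samples, $\cS$ is a covering with $\tau(n,d)$ sheets.
We denote its monodromy group by $G(n,d;c)$.
It does not change when the open set is shrunk, and it equals the Galois group of the solutions over the rational function field $\CC(X)$ \cite{Harris}.
By Theorem~\ref{thm:transitive} it is transitive if $2\leq d\leq n-2$ and $n\geq5$.
Our aim is to show that for equal weights it is then not solvable.

\subsection{Symmetric samples}
The three degrees $\tau(5,2)=6$, $\tau(6,2)=10$ and $\tau(6,3)=21$ are products of two primes.
This leaves little room for a solvable group, and even for its normalizer.

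\begin{lemma}\label{lem:group}
  Let $G$ be a solvable transitive group of permutations of $pq$ points, where $p\neq q$ are primes.
  Then each prime which divides the order of the normalizer of $G$ in the symmetric group divides $pq(p-1)(q-1)$.
\end{lemma}

\begin{proof}
  A minimal nontrivial characteristic subgroup $A$ of $G$ is elementary abelian.
  Its orbits are blocks for the normalizer.
  Their common size is a prime power larger than one, so we may assume that it is $p$.
  Suppose that $\pi$ normalizes $G$ and has a prime order which does not divide $pq(p-1)(q-1)$.
  On the $q$ blocks $G$ induces a solvable transitive group of prime degree.
  By a theorem of Galois this has a unique subgroup of order $q$, and the normalizer of that subgroup has order $q(q-1)$.
  So $\pi$ maps each block to itself.
  On a block it normalizes the cyclic group of order $p$ induced by $A$, whose normalizer has order $p(p-1)$.
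  Hence $\pi$ is the identity, a contradiction.
\end{proof}

Elements of the normalizer come from symmetries.
Let $\sigma$ be a permutation of $[n]$ with $c_{\sigma(i)}=c_i$, let $g\in\GL_d$, and let $\lambda\in(\CC^*)^n$.
The map $\theta:(x_i)_i\mapsto(\lambda_i\,gx_{\sigma(i)})_i$ on samples lifts to an automorphism of $\cS$, by $S\mapsto gSg^\top$.
We call $\theta$ a \emph{symmetry} of the sample $X_0$ if $\theta(X_0)=X_0$.

\begin{lemma}\label{lem:symmetry}
  Suppose that some sample has an isolated solution whose orbit under a symmetry has prime length $r$.
  Then $r$ divides the order of the normalizer of $G(n,d;c)$.
\end{lemma}

\begin{proof}
  Let $X_0$ be the sample and $\theta$ the symmetry.
  All the solutions in the orbit are isolated.
  Choose disjoint closed balls $W_1,\dots,W_r$ around them, in cyclic order, which contain no other solution for $X_0$.
  The system \eqref{eq:dual} has as many equations as unknowns, so isolated solutions persist under perturbation.
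  Hence there is a ball $W$ around $X_0$ such that each sample in $W$ has a solution in every $W_j$, but none on the boundary of $W_j$.

  Let $X$ be generic and so close to $X_0$ that $X$ and $\theta(X)$ lie in $W$, and that $\theta$ carries the solutions for $X$ in $W_j$ into $W_{j+1}$, with indices modulo $r$.
  Join $\theta(X)$ to $X$ by a path in $W$ over which $\cS$ is a covering.
  Applying $\theta$ and then continuing along this path permutes the solutions for $X$.
  Both steps carry monodromy groups to monodromy groups, so this permutation normalizes $G(n,d;c)$.
  It sends the solutions in $W_j$ into $W_{j+1}$, and thus its order is a multiple of $r$.
\end{proof}

\begin{proposition}\label{prop:base}
  The group $G(n,d;c)$ is not solvable in the following cases:
  \begin{itemize}
  \item[(a)] $(n,d)=(5,2)$ with equal weights;
  \item[(b)] $(n,d)=(6,2)$ with $c_1=c_2=c_3$ and $c_4+c_5\notin\ZZ$;
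  \item[(c)] $(n,d)=(6,3)$ with equal weights.
  \end{itemize}
\end{proposition}

\begin{proof}
  The groups are transitive of degrees $2\cdot3$, $2\cdot5$ and $3\cdot7$.
  By Lemmas~\ref{lem:group} and~\ref{lem:symmetry} it suffices to find orbits of isolated solutions of lengths $5$, $3$ and $5$, respectively.
  For (a) such an orbit occurs in Example~\ref{exmp:pentagon}.

  For (b) we take the points $(\xi_1,\dots,\xi_6)=(1,\omega,\omega^2,0,0,\infty)$ with the symmetry $z\mapsto\omega z$.
  Equation \eqref{eq:weighted} is the same as for the five distinct points with the weight vector $(c_1,c_2,c_3,c_4+c_5,c_6)$.
  By Lemma~\ref{lem:line} there is an isolated solution $\{z,z'\}$.
  The only pair fixed by the symmetry is $\{0,\infty\}$, whereas $z$ and $z'$ differ from the $\xi_i$.
  So the orbit has length three.

  For (c) let $\gamma$ be the golden ratio.
  The vectors
  \[
    x_{1,2}=(1,\pm\gamma,0)\,,\qquad x_{3,4}=(0,1,\pm\gamma)\,,\qquad x_{5,6}=(\pm\gamma,0,1)
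  \]
  span the six axes through the vertices of a regular icosahedron.
  Let $w=(1,1,\omega,\omega,\omega^2,\omega^2)$ and $\beta=\gamma^2\omega^2$.
  Then $S=S(w)=2(1+\beta)\diag(1,\omega,\omega^2)$, and $P_{ii}=1/2$ for all $i$.
  So $w$ is a solution.
  For $i\neq j$ the number $4(1+\beta)^2P_{ij}^2$ equals $(1-\beta)^2$ on the pairs $12$, $34$, $56$, and it equals $\beta$ otherwise.
  Up to the factor $4(1+\beta)^2$, the Hessian of $\ell$ is the Laplacian of the complete graph with these edge weights.
  The eigenvalues of this Laplacian are $0$, $6\beta$ and $2(1+\beta^2)$, with multiplicities $1$, $2$ and $3$.
  As $|\beta|>1$, the solution is simple, and hence isolated.

  The rotations of the icosahedron are symmetries of the sample.
  They form a simple nonabelian group, which is generated by its elements of order five and acts irreducibly on $\CC^3$.
  Suppose that all these elements fix $S$ up to scaling.
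  Then the whole group fixes $S$, since it has no nontrivial homomorphism to $\CC^*$.
  By Schur's lemma $S$ would be a multiple of the identity, which it is not.
  So there is an orbit of length five.
\end{proof}

\subsection{Gluing}
To pass from large samples to small ones we specialize.

\begin{lemma}\label{lem:specialize}
  Suppose that $G(n,d;c)$ is solvable.
  Let $X$ be a sample with entries in a field $F\supseteq\CC$, and let $w$ be a simple solution over an algebraic closure of $F$.
  Then the ratios $w_i/w_j$ lie in a solvable Galois extension of $F$.
\end{lemma}

\begin{proof}
  Let $A$ be the coordinate ring of $\CC^{n\times d}$, and let $L$ be the extension of its fraction field generated by all solutions.
  The pair $(X,w)$ defines a scheme point $\mathfrak s$ of the open subset of $\cS$ which is \'etale over $\CC^{n\times d}$.
  It lies over a prime $\mathfrak p$ of $A$ whose residue field is contained in $F$.
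  By Zariski's main theorem, each component of that open subset is an open subset of the normalization of $\CC^{n\times d}$ in a subfield of $L$.
  So the residue field of $\mathfrak s$ embeds into that of a prime $\mathfrak P$ over $\mathfrak p$ in the integral closure of $A$ in $L$.
  The latter field is a Galois extension of the residue field of $\mathfrak p$.
  Its group is a quotient of the decomposition group of $\mathfrak P$, which is a subgroup of $G(n,d;c)$.
\end{proof}

The special samples we use are $2$-sums, in the language of matroid theory.

\begin{proposition}\label{prop:glue}
  Let $1\leq e\leq\min(d,m)$ and $m-e<n-d$, and suppose that $c_0:=e-(c_1+\dots+c_m)$ is not an integer.
  If $G(n,d;c)$ is solvable, then so is $G(m+1,e;(c_0,c_1,\dots,c_m))$.
\end{proposition}

\begin{proof}
  The vector $(1-c_0,c_{m+1},\dots,c_n)$ is a weight vector of rank $d-e+1$, and its length $n-m+1$ exceeds that rank.
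  Since $\tau(n-m+1,d-e+1)>0$, we may fix a complex sample $z_0,z_{m+1},\dots,z_n$ which has a simple solution for these weights.
  Choose coordinates in $\CC\times\CC^{d-e}$ with $z_0=(1,0)$, and write $z_i=(\alpha_i,y_i)$.
  We denote the unknowns for this sample by $v$ and $w''=(w_{m+1},\dots,w_n)$.
  Let $f(w'')$ be the determinant of the block $\sum_{i>m}w_iy_iy_i^\top$ of $\sum_{i>m}w_iz_iz_i^\top$, with $f=1$ if $d=e$.
  Where $f\neq0$, let $h(w'')$ be the Schur complement of that block.
  The determinant for the sample $z$ is then $f\cdot(v+h)$.

  The derivative of this determinant with respect to $v$ is $f$.
  So the equation for $v$ in \eqref{eq:dual} shows that $f\neq0$ at our solution, and that $v/(v+h)=1-c_0$ there.
  The latter implies $h\neq0$.
  In terms of $u=v/h$, the function $\ell$ for the sample $z$ equals $\ell''(w'')+\log(1+u)-(1-c_0)\log u$, where
  \[
    \ell''(w'') \ = \ \log f+c_0\log h-\sum_{i>m}c_i\log w_i \enspace .
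  \]
  The variables are separated.
  Hence $\ell''$ has a nondegenerate critical point on $(\CC^*)^{n-m}/\CC^*$.

  Now let $x_0,\dots,x_m$ be vectors of length $e$ with indeterminate entries, and let $F$ be the field which these generate over $\CC$.
  Let $\ell'(w_0,\dots,w_m)$ be the function $\ell$ for this sample with the weights $c_0,\dots,c_m$.
  We form the $n$ vectors
  \[
    (x_i,0) \quad\text{for } 1\leq i\leq m\,, \qquad\qquad (\alpha_ix_0,y_i) \quad\text{for } m<i\leq n
  \]
  of length $d$.
  For them, taking the Schur complement gives $\det S(w)=f\cdot\det\bigl(hx_0x_0^\top+\sum_{i=1}^mw_ix_ix_i^\top\bigr)$.
  Since $\ell'$ is invariant under scaling, we obtain
  \[
    \ell(w) \ = \ \ell'(1,w_1/h,\dots,w_m/h)+\ell''(w'') \enspace .
  \]
  The ratios $w_i/h$ and the class of $w''$ up to scaling are coordinates on the open subset $fh\neq0$ of the torus.
  So the variables are separated again.
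  Every solution for $x_0,\dots,x_m$ is simple.
  Together with the critical point of $\ell''$ it gives a simple solution for the glued sample, from which it can be recovered rationally.
  By Lemma~\ref{lem:specialize} it is defined over a solvable Galois extension of $F$.
\end{proof}

\subsection{Closed forms}
It remains to steer equal weights into one of the three small cases.

\begin{theorem}\label{thm:galois}
  Let $2\leq d\leq n-2$ and $n\geq5$.
  For the equal weights $c_i=d/n$ the group $G(n,d;c)$ is transitive and not solvable.
\end{theorem}

\begin{proof}
  Transitivity comes from Theorem~\ref{thm:transitive}.
  The solutions $w$ depend only on the column space of $X$, so the group can be computed over the Grassmannian.
  By Lemma~\ref{lem:gale} we may thus assume that $\kappa:=d/n\leq1/2$.
  For $n=5$ the claim is Proposition~\ref{prop:base}(a).
  Let $n\geq6$, and suppose that the group is solvable.

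  If $\kappa=1/2$, then $n-d=d\geq3$.
  We apply Proposition~\ref{prop:glue} with $(m,e)=(5,3)$.
  Here $c_0=1/2$, so this contradicts Proposition~\ref{prop:base}(c).

  If $\kappa<1/2$, then $n-d\geq4$ and $2\kappa\notin\ZZ$.
  When $5\kappa\notin\ZZ$, we take $(m,e)=(5,2)$.
  This gives the weights $(\kappa,\kappa,\kappa,\kappa,\kappa,2-5\kappa)$, in contradiction to Proposition~\ref{prop:base}(b).

  In the remaining case $\kappa$ is $1/5$ or $2/5$, whence $n\geq10$ and $n-d\geq6$.
  With $(m,e)=(6,2)$ we arrive at seven points in dimension two, with six weights $\kappa$ and one weight $2-6\kappa$.
  We apply Proposition~\ref{prop:glue} once more, with $(m,e)=(5,2)$, keeping four weights $\kappa$ and the weight $2-6\kappa$.
  This gives $(\kappa,\kappa,\kappa,\kappa,2\kappa,2-6\kappa)$.
  As $3\kappa\notin\ZZ$, this again contradicts Proposition~\ref{prop:base}(b).
\end{proof}

We state the consequence for individual samples.
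It refers to thin sets in the sense of Serre \cite[Chapter~3]{Serre}; recall that the integer points in a thin subset of $\QQ^N$ have density zero.

\begin{theorem}\label{thm:main}
  Let $n>d\geq2$.
  If $n=d+1$ or $(n,d)=(4,2)$, then Tyler's estimator can be expressed in radicals of the data.
  Otherwise the following holds for all $(y_1,\dots,y_n)\in(\QQ^{d-1})^n$ outside a thin set.
  The entries of Tyler's estimator for $x_i=(y_i,1)$, scaled to $S_{dd}=1$, generate a number field of degree $\tau(n,d)$, and the Galois group of its normal closure is not solvable.
\end{theorem}

\begin{proof}
  The first claim follows from Example~\ref{exmp:circuit} and from $\tau(4,2)=3$.
  In all other cases Theorem~\ref{thm:galois} applies.
  Treat the coordinates of the $y_i$ as indeterminates.
  Rescaling the $x_i$ does not change \eqref{eq:tyler}, so the Galois group of the $\tau(n,d)$ scaled solutions $S$ over $\CC(y)$ is $G(n,d;c)$.
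  Their Galois group over $\QQ(y)$ contains this group, so it is transitive and not solvable.

  Pick a rational linear form in the entries of $S$ which separates the solutions.
  Its minimal polynomial $M\in\QQ(y)[T]$ has degree $\tau(n,d)$.
  For rational $y$ outside a hypersurface, the solutions correspond bijectively to the roots of the specialization of $M$, and each solution generates the same field as its root.
  By Hilbert's irreducibility theorem \cite[\S3.3]{Serre}, outside a thin set this specialization is irreducible and has the same Galois group as $M$.
  Tyler's estimator is one of the solutions.
\end{proof}

\begin{corollary}
  Let $p\geq1$ and $n\geq p+2$.
  The maximum likelihood estimator of location and scatter for the Cauchy distribution on $\RR^p$ with $n$ observations can be expressed in radicals if and only if $n=p+2$ or $(p,n)=(1,4)$.
  The same holds for the Forster transform of $n$ vectors in general position in $\RR^{p+1}$.
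  In all other cases there are rational samples for which neither can be expressed in radicals over $\QQ$.
\end{corollary}

\begin{proof}
  By Remark~\ref{rem:cauchy} the entries of $\mu$ and $\Psi$ generate the same field as the entries of $S$.
  The Forster transforms are the matrices $A$ with $A^\top A$ proportional to $S^{-1}$.
  Each of them determines $S$ rationally, and a Cholesky factorization produces one from $S$ by taking square roots.
\end{proof}

For $p=1$ Okamura and Otobe work with the complex parameter $\mu+\sqrt{-\Psi}$.
If it lies in a radical extension of $\QQ$, then so does its complex conjugate, and hence so do $\mu$ and $\Psi$.
Thus the corollary proves their conjecture for every $n\geq5$.

\section{Conclusion}
\noindent
Ferguson's formula for four points and the rational formula for $d+1$ points are the only formulas in radicals for Tyler's estimator in dimension $d\geq2$.
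For all other sample sizes $n>d$, exact computation with generic data takes place in a field extension of degree $\tau(n,d)$.
This is no obstacle to approximation, for which efficient algorithms are known \cite{DTK}.

Two questions remain.
We have not determined the Galois group, and we do not know whether it is always the full symmetric group in Theorem~\ref{thm:galois}.
Further, Theorems~\ref{thm:transitive} and~\ref{thm:degree} hold for all weight vectors, whereas our proof of unsolvability needs some of the weights to coincide.
It would be interesting to classify the weight vectors for which the group is solvable.

\begin{thebibliography}{99}

\bibitem{ABFKST}
D.~Agostini, T.~Brysiewicz, C.~Fevola, L.~K\"uhne, B.~Sturmfels and S.~Telen, \emph{Likelihood degenerations}, Adv. Math. \textbf{414} (2023); arXiv:2107.10518.

\bibitem{Bajaj}
C.~Bajaj, \emph{The algebraic degree of geometric optimization problems}, Discrete Comput. Geom. \textbf{3} (1988), 177--191.

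\bibitem{Barthe}
F.~Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. \textbf{134} (1998), 335--361.

\bibitem{CMS}
J.~Cahill, D.~G. Mixon and N.~Strawn, \emph{Connectivity and irreducibility of algebraic varieties of finite unit norm tight frames}, SIAM J. Appl. Algebra Geom. \textbf{1} (2017), 38--72.

\bibitem{CHKS}
F.~Catanese, S.~Ho\c{s}ten, A.~Khetan and B.~Sturmfels, \emph{The maximum likelihood degree}, Amer. J. Math. \textbf{128} (2006), 671--697.

\bibitem{CD}
C.~Chindris and H.~Derksen, \emph{Algebraicity of the Brascamp--Lieb constants}, arXiv:2603.09057.

\bibitem{DTK}
I.~Diakonikolas, C.~Tzamos and D.~M. Kane, \emph{A strongly polynomial algorithm for approximate Forster transforms and its application to halfspace learning}, arXiv:2212.03008.

\bibitem{Ferguson}
T.~S. Ferguson, \emph{Maximum likelihood estimates of the parameters of the Cauchy distribution for samples of size 3 and 4}, J. Amer. Statist. Assoc. \textbf{73} (1978), 211--213.

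\bibitem{Forster}
J.~Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. \textbf{65} (2002), 612--625.

\bibitem{Galazka}
M.~Ga{\l}\k{a}zka, \emph{Initial values of ML-degree polynomials}, arXiv:2212.12588.

\bibitem{Harris}
J.~Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. \textbf{46} (1979), 685--724.

\bibitem{HS}
B.~Huber and B.~Sturmfels, \emph{A polyhedral method for solving sparse polynomial systems}, Math. Comp. \textbf{64} (1995), 1541--1555.

\bibitem{KT88}
J.~T. Kent and D.~E. Tyler, \emph{Maximum likelihood estimation for the wrapped Cauchy distribution}, J. Appl. Statist. \textbf{15} (1988), 247--254.

\bibitem{KT91}
J.~T. Kent and D.~E. Tyler, \emph{Redescending $M$-estimates of multivariate location and scatter}, Ann. Statist. \textbf{19} (1991), 2102--2119.

\bibitem{Kleiman}
S.~L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

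\bibitem{Klyachko}
A.~A. Klyachko, \emph{Orbits of a maximal torus on a flag space}, Funct. Anal. Appl. \textbf{19} (1985), 65--66.

\bibitem{Lazarsfeld}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{MMMSV}
L.~Manivel, M.~Micha{\l}ek, L.~Monin, T.~Seynnaeve and M.~Vodi\v{c}ka, \emph{Complete quadrics: Schubert calculus for Gaussian models and semidefinite programming}, J. Eur. Math. Soc. \textbf{26} (2024); arXiv:2011.08791.

\bibitem{OO}
K.~Okamura and Y.~Otobe, \emph{Characterizations of the maximum likelihood estimator of the Cauchy distribution}, arXiv:2104.06130.

\bibitem{Serre}
J.-P. Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, 2008.

\bibitem{SU}
B.~Sturmfels and C.~Uhler, \emph{Multivariate Gaussians, semidefinite matrix completion, and convex algebraic geometry}, Ann. Inst. Statist. Math. \textbf{62} (2010), 603--638.

\bibitem{Tyler}
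D.~E. Tyler, \emph{A distribution-free $M$-estimator of multivariate scatter}, Ann. Statist. \textbf{15} (1987), 234--251.

\end{thebibliography}

\end{document}
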